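\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Leb}{Leb}

\title[Zero-noise limits]{Zero-noise limits of non-uniformly\\ hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37D25. Secondary: 37C40, 37H15.}
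\keywords{Dominated splitting, hyperbolic times, SRB measure, random perturbation, stochastic stability}

\begin{document}

\begin{abstract}
Alves, Ara\'ujo and V\'asquez stated that a diffeomorphism with a mostly contracting and non-uniformly expanding dominated splitting is stochastically stable if and only if it is non-uniformly expanding along random orbits. We show by a $C^\infty$ example that the ``if'' part is false, so the theorem cannot be proved as stated. Under the same hypotheses we give a short proof of the ``only if'' part and of a corrected equivalence. When the SRB measure is unique, the correction is that random orbits must expand at asymptotically the unperturbed rate. The positive results follow from one inequality, valid for every zero-noise limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A statistical description of a dynamical system is of practical use only if it survives small errors in the law of evolution. For a diffeomorphism $f$ of a compact manifold $M$, such a description is given by the limits of the averages
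\[
\frac1n\sum_{j=1}^{n}\delta_{f^jx}.
\]
The points whose averages converge to a probability $\mu$ form its \emph{basin} $B(\mu)$, and $\mu$ is an \emph{SRB measure} when its basin has positive volume. Stochastic stability means that the SRB measures still describe the averages, approximately, when a small independent error is made at each iterate.

Hyperbolic attractors have this property \cite{Ki,Y86}, and it is part of the conjectural picture of typical dynamics proposed by Palis \cite{Pa}. Beyond uniform hyperbolicity, SRB measures were constructed for mostly contracting systems by Bonatti and Viana \cite{BV}, and for non-uniformly expanding ones by Alves, Bonatti and Viana \cite{ABV}. For non-uniformly expanding maps, Alves and Ara\'ujo \cite{AA} deduced stochastic stability from expansion along random orbits together with a uniform bound on the tail of the first hyperbolic time. The main theorem of Alves, Ara\'ujo and V\'asquez \cite{AAV} asserts that, for diffeomorphisms with a dominated splitting, expansion along random orbits is by itself necessary and sufficient.

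We show that it is not sufficient. We then determine what it does imply, and how it must be strengthened to characterize stability.

\subsection{Non-uniformly hyperbolic diffeomorphisms}

Our hypotheses are those of \cite{AAV}. Let $f$ be a $C^2$ diffeomorphism of a compact Riemannian manifold $M$ with volume $m$. Let $U$ be an open set with $f(\ov U)\subset U$, and put $\Lambda=\bigcap_{n\ge0}f^n(U)$. Suppose that $T_UM=E^{cs}\oplus E^{cu}$ is a continuous $Df$-invariant splitting into bundles of dimensions $s,u\ge1$, and write
\[
\vfi(x)=\log\|Df^{-1}|E^{cu}_x\|.
\]
We make three assumptions.
\begin{enumerate}
\item[(a)] \emph{Domination.} For some $\lambda<1$ and all $x\in U$, $\|Df|E^{cs}_x\|\,\|Df^{-1}|E^{cu}_{fx}\|\le\lambda$.
\item[(b)] \emph{Non-uniform expansion.} For some $c_u>0$ and $m$-almost all $x\in U$,
\[
\limsup_{n\to\infty}\frac1n\sum_{j=1}^{n}\vfi(f^jx)\le-c_u.
\]
\item[(c)] \emph{Mostly contracting $E^{cs}$.} In each disk of a local unstable manifold, the points with $\limsup_n\frac1n\log\|Df^n|E^{cs}_x\|<0$ have positive Lebesgue measure.
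\end{enumerate}
We apply (c) only to disks in $\Lambda$ that are tangent to $E^{cu}$ and exponentially contracted in the past. Nothing is assumed outside $U$, so the SRB and random physical measures considered below are those carried by $U$.

\subsection{Statement of results}

A \emph{random perturbation} of $f$ is a continuous family $(f_t)_{t\in T}$ of $C^2$ diffeomorphisms, with $f_{t^*}=f$, together with probabilities $\theta_\ep$ on the metric space $T$. Their supports are compact, connected and nested, and shrink to $t^*$ as $\ep\to0$. Two non-degeneracy conditions, recalled in Section~\ref{s.random}, are also required. For $x\in M$ and $\un t\in T^\NN$ we write $x_j=f_{t_j}\circ\dots\circ f_{t_1}(x)$.

A probability $\mu^\ep$ is a \emph{random physical measure} if $\frac1n\sum_{j=1}^n\delta_{x_j}\to\mu^\ep$ for all $x$ in a set of positive volume and $\theta_\ep^\NN$-almost all $\un t$. Accumulation points of such measures as $\ep\to0$ are called \emph{zero-noise limits}; they are $f$-invariant. The map is \emph{stochastically stable} if every zero-noise limit is a convex combination of SRB measures. It is \emph{non-uniformly expanding for random orbits}, with constant $c>0$, if for all small $\ep$ and $m\times\theta_\ep^\NN$-almost all $(x,\un t)\in U\times T^\NN$
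\begin{equation}\label{e.nue}
\limsup_{n\to\infty}\frac1n\sum_{j=1}^{n}\vfi(x_j)\le-c .
\end{equation}
As in \cite{AAV}, both notions refer to the given perturbation. Theorem~A of that paper states that they are equivalent under (a)--(c). Our first result contradicts it, and also its Corollary~C.

\begin{maintheorem}\label{t.A}
There are a $C^\infty$ diffeomorphism of the sphere $S^9$ satisfying (a)--(c), with $E^{cs}$ uniformly contracted and a unique SRB measure $\mu_*$, and a random perturbation of it, such that:
\begin{enumerate}
\item the map is non-uniformly expanding for random orbits;
\item the only zero-noise limit is $\frac12\mu_*+\frac12\delta_p$, where $p$ is a fixed point and $\delta_p\ne\mu_*$. In particular, the map is not stochastically stable.
\end{enumerate}
The family $f_t$ is smooth, and each $\theta_\ep$ has a smooth positive density on the cube $[-\ep,\ep]^{d+1}$, for a fixed $d$.
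\end{maintheorem}

In this example half of the time is spent near a neutral fixed point, and the other half supplies enough expansion for \eqref{e.nue}. The next theorem says that stability can only fail through such a loss of expansion.

\begin{maintheorem}\label{t.B}
Assume (a)--(c). Then $f$ has finitely many SRB measures $\mu_1,\dots,\mu_l$, with $l\ge1$, and they are ergodic. If $B$ is the union of their basins, then every zero-noise limit $\mu$ of every random perturbation satisfies
\begin{equation}\label{e.main}
\int_{M\setminus B}\vfi\,d\mu\ge0.
\end{equation}
\end{maintheorem}

The first assertion is known \cite{ABV,BV,Va}; we reprove it because it takes only a few more lines. Let $c_-$ and $c_+$ be the least and the greatest of the rates $-\int\vfi\,d\mu_i$. By (b), $c_-\ge c_u$.

We say that \emph{random orbits expand on most time windows} if there is $c>0$ with the following property. For every $\beta>0$ there is $N\ge1$ such that, for all small $\ep$ and almost all $(x,\un t)\in U\times T^\NN$,
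\begin{equation}\label{e.win}
\limsup_{n\to\infty}\frac1n\#\Big\{1\le j\le n:\ \frac1N\sum_{i=j}^{j+N-1}\vfi(x_i)>-c\Big\}\le\beta .
\end{equation}
The difference from \eqref{e.nue} is that the time needed to observe expansion may not grow as the noise decreases.

\begin{maintheorem}\label{t.C}
Assume (a)--(c) and fix any random perturbation.
\begin{enumerate}
\item $f$ is stochastically stable if and only if random orbits expand on most time windows.
\item If $f$ is stochastically stable, then it is non-uniformly expanding for random orbits with every constant $c<c_-$.
\item If $f$ is non-uniformly expanding for random orbits with constant $c$, then $\mu(B)\ge c/c_+$ for every zero-noise limit $\mu$.
\end{enumerate}
\end{maintheorem}

Item (2) contains the valid half of the theorem of \cite{AAV}. Item (3) is what remains of the other half, and it is sharp by Remark~\ref{r.sharp}. Together they give an equivalence very close to the original one.

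\begin{maincorollary}\label{c.D}
Assume (a)--(c) and $c_-=c_+$, as happens when the SRB measure is unique. Then $f$ is stochastically stable if and only if it is non-uniformly expanding for random orbits with every constant $c<c_+$.
\end{maincorollary}

If $E^{cu}$ is uniformly expanded, \eqref{e.main} forces $\mu(B)=1$. This recovers Corollary~B of \cite{AAV}.

\begin{maincorollary}\label{c.E}
If (a)--(c) hold and $\vfi<0$ on $\Lambda$, then $f$ is stochastically stable under every random perturbation.
\end{maincorollary}

We do not decide whether the original equivalence holds when each side is required for \emph{all} random perturbations at once. Nor do we treat the open class of examples in the last section of \cite{AAV}. Those maps expand volume uniformly along $E^{cu}$, which ours does not.

The proof of Theorem~\ref{t.B} iterates a disk up to its hyperbolic times, as in \cite{ABV}, and uses (c) as in \cite{BV}. To account for all of the limit measure we use the neutral blocks of Buzzi, Crovisier and Sarig \cite{BCS}, in essentially the form given by Burguet \cite[\S2.2]{Bu}. The closest stability criterion we know is that of Mi \cite{Mi}, which builds on \cite{CMY}. It shows that a zero-noise limit with positive exponents along $E^{cu}$ and negative exponents along $E^{cs}$ is a Gibbs $cu$-state, using random unstable manifolds and the random SRB property of stationary measures. Our argument needs neither of these, nor cylinders, covering lemmas or disintegrations. They are replaced by one application of Fubini's theorem (Lemma~\ref{l.fubini}), and curvature and distortion come from a single recursion. The only deep result it quotes is Pesin's absolute continuity theorem for $f$ itself.

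The example also has precedents. Ara\'ujo and Tahzibi \cite[Theorem C]{AT} destabilized an intermittent circle map by turning its neutral point into a sink. Their stationary measure is a Dirac mass, so \eqref{e.nue} fails there. With additive noise such maps are stable \cite{SS}. Solenoids over intermittent maps appear in \cite{AP}, and neutral points in higher dimension in \cite{HV}. What we add is a non-degenerate noise tuned so that the sink captures only part of the mass.

Section~\ref{s.random} collects what we need about stationary measures, and Section~\ref{s.stab} reduces Theorem~\ref{t.C} to Theorem~\ref{t.B}. The latter is proved in Sections~\ref{s.dist} and~\ref{s.acc}. The example occupies Section~\ref{s.ex}.

\section{Random perturbations}\label{s.random}

The non-degeneracy conditions of \cite{AAV} ask that for each small $\ep$ there be $n_0\ge1$ and $\xi>0$ such that, for all $x\in M$ and $n\ge n_0$:
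\begin{enumerate}
\item the points $x_n$, with $\un t\in(\supp\theta_\ep)^\NN$, cover the ball of radius $\xi$ about $f^nx$;
\item the law of $x_n$ under $\theta_\ep^\NN$ is absolutely continuous.
\end{enumerate}
Our example satisfies both. The positive results use only the second.

Fix a compact set $K\subset U$ with $f(\ov U)\subset\inter K$. Every map $g$ close to $f$ satisfies $g(\ov U)\subset\inter K$, so random orbits starting in $U$ lie in $K$ from time $1$ on. A probability $\mu$ is \emph{stationary} if $\mu=\int(f_t)_*\mu\,d\theta_\ep(t)$.

\begin{Lemma}\label{l.stat}
Let $\ep$ be small. Random physical measures exist and are stationary. For $\phi\in C^0(K)$ and $b\in\RR$, the following are equivalent:
\begin{enumerate}
\item $\limsup_n\frac1n\sum_{j=1}^n\phi(x_j)\le b$ for almost all $(x,\un t)\in U\times T^\NN$;
\item $\int\phi\,d\mu^\ep\le b$ for every random physical measure $\mu^\ep$.
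\end{enumerate}
\end{Lemma}

\begin{proof}
For continuous $\psi$, the variables $\psi(x_{j+1})-\int\psi(f_tx_j)\,d\theta_\ep(t)$ are bounded martingale differences, so their averages tend to zero almost surely. Hence, for every $x$ and almost every $\un t$, all accumulation points of $\frac1n\sum_{j=1}^n\delta_{x_j}$ are stationary; this is Breiman's argument \cite{Br}. In particular, random physical measures are stationary.

Stationary measures exist on $K$, and they are absolutely continuous by the second non-degeneracy condition. By Birkhoff's theorem the ergodic ones are physical, with basins meeting $U$ in positive volume. So either of (1) and (2) gives $\int\phi\,d\mu\le b$ for the ergodic stationary measures on $K$, hence for all of them. By the first paragraph, this last property implies both (1) and (2).
\end{proof}

We will combine the lemma with a consequence of compactness. If $\int\phi\,d\mu<b$ for all zero-noise limits $\mu$, then (2) holds for all small $\ep$.

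\section{Stochastic stability}\label{s.stab}

Here we assume Theorem~\ref{t.B} and prove Theorem~\ref{t.C}. By the ergodic decomposition, every invariant measure $\mu$ satisfies $\mu|B=\sum_i\mu(B(\mu_i))\mu_i$. Since the $\mu_i$ are ergodic, stochastic stability means that $\mu(B)=1$ for every zero-noise limit.

Put $\vfi_N=\frac1N\sum_{i<N}\vfi\circ f^i$. Given $c>0$, let $\chi_c:\RR\to[0,1]$ be continuous, equal to $0$ on $(-\infty,-2c/3]$ and to $1$ on $[-c/2,\infty)$. For fixed $N$ and small $\ep$, the average $a_j=\frac1N\sum_{i=j}^{j+N-1}\vfi(x_i)$ differs from $\vfi_N(x_j)$ by less than $c/6$. Therefore
\begin{equation}\label{e.sand}
\mathbf 1_{\{a_j>-c/3\}}\le\chi_c(\vfi_N(x_j))\le\mathbf 1_{\{a_j>-c\}}.
\end{equation}

\subsection{Stability implies expansion}

Suppose that $f$ is stochastically stable. Then $\int\vfi\,d\mu\le-c_-$ for every zero-noise limit, and Lemma~\ref{l.stat} gives item (2) of Theorem~\ref{t.C}.

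Next take $c=c_u$ and $\beta>0$. Birkhoff's theorem gives $N$ with $\int\chi_c\circ\vfi_N\,d\mu_i<\beta$ for all $i$. The same bound then holds for every zero-noise limit. Lemma~\ref{l.stat} and the left side of \eqref{e.sand} yield \eqref{e.win} with constant $c_u/3$.

\subsection{Expansion on time windows implies stability}

Let $\mu$ be a zero-noise limit. Suppose that random orbits expand on most time windows, and take $\beta$ and $N$ as in \eqref{e.win}. Lemma~\ref{l.stat} and the right side of \eqref{e.sand} give $\int\chi_c\circ\vfi_N\,d\mu\le\beta$. With $A=c/2+\max_K|\vfi|$ we have $\vfi_N\le-c/2+A\,\chi_c\circ\vfi_N$. Since $B$ is invariant, \eqref{e.main} gives
\[
0\le\int_{M\setminus B}\vfi_N\,d\mu\le-\frac c2\,\mu(M\setminus B)+A\beta .
\]
As $\beta$ is arbitrary, $\mu(B)=1$. This proves item (1).

If we assume only \eqref{e.nue}, then Lemma~\ref{l.stat} and \eqref{e.main} give
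\[
-c\ge\int\vfi\,d\mu\ge\int_B\vfi\,d\mu\ge-c_+\mu(B),
\]
which is item (3). \qed

\section{Curvature and distortion control}\label{s.dist}

Fix $0<\sigma<c_u$. All the constants in this section may depend on $\sigma$.

\subsection{Center-unstable disks}

Let $C_a(x)$ be the cone of vectors $v^{cs}+v^{cu}\in E^{cs}_x\oplus E^{cu}_x$ with $\|v^{cs}\|\le a\|v^{cu}\|$. By (a), $Df\,C_a(x)\subset C_{\lambda a}(fx)$. By continuity we can choose $a,\delta>0$ and a small $C^2$ neighborhood $\U$ of $f$ so that each $g\in\U$ maps $\ov U$ into $\inter K$, preserves the cones $C_a$ over $K$, and satisfies
\begin{equation}\label{e.back}
\|Dg^{-1}w\|\le e^{\vfi(x)+\sigma/2}\|w\|\qquad\text{for }x,y\in K,\ d(x,y)\le\delta,\ w\in C_a(y).
\end{equation}
A \emph{$cu$-disk} is a compact $C^2$ disk in $K$, of dimension $u$, tangent to these cones.

The map $g$ induces a $C^1$ map $\hat g$ of the Grassmann bundle of $u$-planes. The Levi-Civita connection splits a tangent vector $\xi$ to this bundle into its projection $\xi^h\in TM$ and a vertical part $\xi^v$. Planes inside $C_a(x)$ are graphs of linear maps $L:E^{cu}_x\to E^{cs}_x$, so the operator norm of such maps defines a continuous norm $|\cdot|$ on vertical vectors at these planes. In these fiber coordinates $\hat f$ is the linear map $L\mapsto Df\circ L\circ Df^{-1}$, of norm at most $\lambda$. After shrinking $\U$, we obtain $\lambda_1<1$ and $C_0$ such that
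\begin{equation}\label{e.grass}
|(D\hat g\,\xi)^v|\le\lambda_1|\xi^v|+C_0\|\xi^h\|
\end{equation}
for all $g\in\U$ and all $\xi$ based at planes in the cones over $K$.

Given $r,C_1>0$, let $\D=\D(r,C_1)$ be the space of pointed disks
\[
\gamma=\exp_x\{v+h(v):v\in P,\ \|v\|\le r\}.
\]
Here the \emph{center} $x$ is in $K$, $P\subset T_xM$ is a $u$-plane, and $h$ takes values in $P^\perp$, with $h(0)=0$, $Dh(0)=0$ and $\operatorname{Lip}(Dh)\le C_1$. For small $r$, the space $\D$ is compact and metrizable in the $C^1$ topology. The Riemannian volume $m_\gamma$ of $\gamma$, seen as a measure on $M$, depends continuously on $\gamma\in\D$.

\subsection{Hyperbolic times}

Let $D$ be a $cu$-disk with normalized volume $\ell$, and let $g_1,g_2,\ldots\in\U$. Write $g^n=g_n\circ\dots\circ g_1$, $D_n=g^n(D)$ and $x_n=g^n(x)$. Let $\rho_n$ be the density of $g^n_*\ell$ with respect to the volume of $D_n$. Put
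\[
S_0(x)=0,\qquad S_n(x)=\sum_{j=1}^n(\vfi(x_j)+\sigma).
\]
We call $n\ge0$ a \emph{hyperbolic time} of $x$ if $S_n(x)\le S_i(x)$ for all $i\le n$.

\begin{Lemma}\label{l.geom}
After reducing $\delta$, there are $C,C_1,r>0$, independent of $D$ and $(g_j)$, with the following property. For $x\in\inter D$ and every hyperbolic time $n$ of $x$ beyond some $n(x)$, the closed ball $\Delta$ of radius $\delta$ about $x_n$ in $D_n$ misses $\partial D_n$, and:
\begin{enumerate}
\item for $0\le i\le n$, the map $g^{n-i}\circ(g^n)^{-1}$ contracts vectors tangent to $\Delta$ by at least the factor $e^{-\sigma i/2}$;
\item $\rho_n(y)\le C\rho_n(z)$ for all $y,z\in\Delta$;
\item $\Delta$ has volume at most $1$, and the concentric ball of radius $\delta/2$ contains a disk $\gamma_n(x)\in\D(r,C_1)$ centered at $x_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take a path in $D_n$ of length at most $\delta$ starting at $x_n$. Suppose that its preimages in $D_n,\dots,D_{n-i+1}$ have length at most $\delta$. Then \eqref{e.back} applies along each of them. So vectors tangent to $D_n$ along the path, when pulled back to $D_{n-i}$, are multiplied in norm by at most
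\[
\exp\big(S_n(x)-S_{n-i}(x)-\sigma i/2\big)\le e^{-\sigma i/2}.
\]
In particular the next preimage also has length at most $\delta$, and (1) follows by induction. The preimage in $D$ has length at most $\delta e^{-\sigma n/2}$, so it misses $\partial D$ when $n$ is large.

Let $v_n$ be a unit vector tangent to $\Delta$, and let $v_j$ be its preimage, tangent to $D_j$. Let $\xi_j$ be the derivative of $y\mapsto T_yD_j$ in the direction $v_j$, and put $\omega_j=|\xi_j^v|$. Up to a bounded factor, $\omega_j$ is the norm of the second fundamental form $\mathrm{II}(v_j,\cdot)$ of $D_j$. Since $\xi_{j+1}=D\hat g_{j+1}\xi_j$, we get from \eqref{e.grass} and (1) that
\[
\omega_{j+1}\le\lambda_1\omega_j+C_0\|v_j\|,\qquad\|v_j\|\le e^{-\sigma(n-j)/2}.
\]
Also $\omega_0\le C_D\|v_0\|\le1$ for large $n$, where $C_D$ depends only on $D$. Summing over $j$,
\begin{equation}\label{e.sum}
\sum_{j=0}^n(\omega_j+\|v_j\|)\le C_2,
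\end{equation}
with $C_2$ depending only on $\lambda_1$, $C_0$ and $\sigma$.

The functions $P\mapsto\log|\det(Dg|P)|$, for $g\in\U$, have uniformly bounded derivatives on the Grassmann bundle. Up to a constant, $-\log\rho_n$ is the sum of these functions along the backward orbit of the tangent plane. So \eqref{e.sum} bounds the derivative of $\log\rho_n$ on $\Delta$, which gives (2). It also bounds $\omega_n$, hence the second fundamental form of $\Delta$, independently of $\delta$. For small $\delta$, therefore, $\Delta$ is a graph with uniformly Lipschitz derivative in exponential coordinates at $x_n$. This gives (3) with $r=\delta/4$.
\end{proof}

The threshold $n(x)$ depends only on $C_D$ and on the distance from $x$ to $\partial D$, so we may take it measurable.

\section{Accumulation disks}\label{s.acc}

For each $k\ge1$, take a $cu$-disk $D^k$ with normalized volume $\ell_k$, and a sequence $(g_{k,j})_{j\ge1}$ in $\U$. Assume that $g_{k,j}\to f$ in $C^2$ as $k\to\infty$, uniformly in $j$. Call a pair $(x,j)$ \emph{early} if $j<\max\{k,n(x)\}$. Choose $n_k\ge k$ so large that the early pairs occupy a proportion less than $1/k$ of $D^k\times\{1,\dots,n_k\}$. Any large enough $n_k$ will do. Passing to a subsequence, assume that
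\[
\bar\mu_k=\frac1{n_k}\sum_{j=1}^{n_k}(g_k^j)_*\ell_k\longrightarrow\mu .
\]
The limit is $f$-invariant and carried by $\Lambda$.

Until finiteness is proved, $B$ denotes the union of the basins of all the SRB measures. These are at most countably many, so $B$ is an invariant Borel set. By (b), the Birkhoff averages of $\vfi$ converge to values at most $-c_u$ at every point of $B\cap U$.

\subsection{Averages of disks}

Let $H_{k,j}$ be the set of $x\in D^k$ such that $j$ is a hyperbolic time of $x$ and $(x,j)$ is not early. Define measures of mass at most $1$ on $\D$ by
\[
\eta_k=\frac1{n_k}\sum_{j=1}^{n_k}\int_{H_{k,j}}\delta_{\gamma_j(x)}\,d\ell_k(x),
\]
and pass to a subsequence along which $\eta_k\to\eta$.

\begin{Lemma}\label{l.fubini}
We have $\int m_\gamma\,d\eta_k(\gamma)\le C\bar\mu_k$ and $\int m_\gamma\,d\eta(\gamma)\le C\mu$.
\end{Lemma}

\begin{proof}
Fix $k$ and $j$. By Fubini's theorem, the measure $\int_{H_{k,j}}m_{\gamma_j(x)}\,d\ell_k(x)$ has density
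\[
y\mapsto\ell_k\{x\in H_{k,j}:y\in\gamma_j(x)\}
\]
with respect to the volume of $g_k^j(D^k)$. If the set in braces contains a point $x'$, then its image under $g_k^j$ lies in the ball $\Delta$ associated with $x'$, and so does $y$. By Lemma~\ref{l.geom}, the density is at most $\int_\Delta\rho_j\le C\rho_j(y)$. Averaging over $j$ gives the first inequality. The second follows because $\gamma\mapsto m_\gamma$ is continuous.
\end{proof}

\subsection{Limit disks lie in basins}

We use Pesin's theorem on the absolute continuity of stable manifolds, including the uniform bound for the Jacobians of holonomies on a Pesin block. We state it in the form needed here; see \cite{Pe}, \cite{PS} or \cite[\S8.6]{BP}.

\begin{Theorem}\label{t.pesin}
Let $\gamma\in\D$, and let $A\subset\gamma$ satisfy $m_\gamma(A)>0$. Suppose that each point of $A$ is Lyapunov regular for $f$, with $s$ negative and $u$ positive exponents, and with stable space transverse to $\gamma$. Let $Z$ be a Borel set containing the stable manifolds of the points of $A$. Then $m(Z)>0$, and $m_{\gamma'}(Z)$ is bounded away from zero for $\gamma'$ in a neighborhood of $\gamma$ in $\D$.
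\end{Theorem}

\begin{Lemma}\label{l.hopf}
For $\eta$-almost every $\gamma$ there is an ergodic SRB measure $\mu_\gamma$ whose basin contains the center of $\gamma$. Moreover, $m_{\gamma'}(B(\mu_\gamma))$ is bounded away from zero for $\gamma'$ near $\gamma$.
\end{Lemma}

\begin{proof}
Each $\gamma\in\supp\eta$ is a limit of disks $\gamma_j(x)$ with $j\ge k\to\infty$. Hence every $f^{-i}(\gamma)$ lies in $K$ and is tangent to the cones, and $\|Df^{-i}|T\gamma\|\le e^{-\sigma i/2}$ by Lemma~\ref{l.geom}. It follows that $\gamma$ is a local unstable manifold, contained in $\Lambda$ and tangent to $E^{cu}$.

Let $R$ be the set of Lyapunov regular points whose forward and backward averages converge to one and the same ergodic measure. The theorems of Birkhoff and Oseledets give $\mu(R)=1$. By Lemma~\ref{l.fubini}, for $\eta$-almost every $\gamma$ the set $R$ has full measure in $\gamma$. It also contains the center, because the distribution of the centers under $\eta$ is at most $\mu$.

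All points of $\gamma$ have the same backward averages. So $\gamma\cap R$ lies in the basin of a single ergodic measure $\mu_\gamma$. The exponents along $E^{cu}$ are positive on $\gamma\cap R$. By (c), those along $E^{cs}$ are negative on a subset $A\subset\gamma\cap R$ of positive measure. Now apply Theorem~\ref{t.pesin} with $Z=B(\mu_\gamma)$.
\end{proof}

\subsection{Long waits for a hyperbolic time}

\begin{Lemma}\label{l.blocks}
We have $\int_{M\setminus B}(\vfi+\sigma)\,d\mu\ge0$. If $\int\vfi\,d\mu\le-c_u$, then $\eta\ne0$.
\end{Lemma}

\begin{proof}
Call $j$ an \emph{$L$-good} time of $x$ if one of $j,\dots,j+L-1$ is a hyperbolic time. Put
\[
\nu_k^L=\frac1{n_k}\sum_{j=1}^{n_k}(g_k^j)_*\big(\ell_k|\{x:j\text{ is $L$-good}\}\big).
\]
Along a diagonal subsequence, $\nu_k^L\to\nu^L$ for every $L$, and $\nu^L\le\nu^{L+1}\le\mu$. Early pairs are negligible, so $\nu^1$ is the distribution of the centers under $\eta$. By Lemma~\ref{l.hopf} it is carried by $B$.

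The time $j$ is $(L+1)$-good exactly when $j$ is hyperbolic or $j+1$ is $L$-good. In the limit this gives
\[
f^{-1}_*\nu^L\le\nu^{L+1}\le\nu^1+f^{-1}_*\nu^L .
\]
Let $\nu\le\mu$ be the increasing limit of the $\nu^L$. The right inequality shows, by induction, that $\nu$ is carried by $B$. The left one gives $f_*^{-1}\nu\le\nu$. These two measures have the same mass, so $\nu$ is invariant.

The times in $\{1,\dots,n_k\}$ that are not $L$-good form disjoint intervals $(i,i']$, where $i$ is a hyperbolic time and $(i,i']$ contains none. On each of them $S_{i'}>S_i$. Otherwise, the first $j>i$ with $S_j\le S_i$ would be a hyperbolic time in $(i,i']$. Summing over the intervals, integrating in $x$ and letting $k\to\infty$, we find
\begin{equation}\label{e.neutral}
\int(\vfi+\sigma)\,d(\mu-\nu^L)\ge0 .
\end{equation}
The case $L=1$ proves the second assertion, since $\sigma<c_u$.

Letting $L\to\infty$ gives \eqref{e.neutral} for $\mu-\nu$. This measure is the sum of $\mu|(M\setminus B)$ and $\mu|B-\nu$. The latter is a nonnegative invariant measure on $B$, where the Birkhoff averages of $\vfi+\sigma$ are negative. Removing it cannot decrease the integral.
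\end{proof}

\subsection{Proof of Theorem~\ref{t.B}}

Suppose that $G\subset\inter K$ has positive volume. Then for each $k$ there is a $cu$-disk $D^k$ with $\ell_k(G)>1-1/k$. To find it, foliate a neighborhood of a density point of $G$ smoothly by $cu$-disks. By Fubini's theorem some leaf meets $G$ in positive measure, and we take a small disk about a density point in that leaf.

\smallskip
\emph{The inequality.} Let $\mu=\lim\mu^{\ep_k}$ be a zero-noise limit. For each large $k$, Fubini's theorem gives $\un t\in(\supp\theta_{\ep_k})^\NN$ and a set $G_k$ of positive volume whose averages along $\un t$ converge to $\mu^{\ep_k}$. These orbits eventually enter $\inter K$. Replacing $\un t$ by a shift and $G_k$ by part of an iterate, we may assume $G_k\subset\inter K$. Put $g_{k,j}=f_{t_j}$ and choose $D^k$ with $\ell_k(G_k)>1-1/k$. If the $n_k$ are large enough, then $\bar\mu_k\to\mu$. Lemma~\ref{l.blocks} gives $\int_{M\setminus B}(\vfi+\sigma)\,d\mu\ge0$. Neither $\mu$ nor $B$ depends on $\sigma$, so letting $\sigma\to0$ proves \eqref{e.main}.

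\smallskip
\emph{Existence.} Take $g_{k,j}=f$, and let every $D^k$ be one fixed disk on which (b) holds almost everywhere. Fatou's lemma gives $\int\vfi\,d\mu\le-c_u$. Then $\mu(B)>0$ by Lemma~\ref{l.blocks}, so $B$ is not empty.

\smallskip
\emph{Finiteness and ergodicity.} Let $(\mu^{(k)})$ be any sequence of SRB measures. Take $g_{k,j}=f$, choose $D^k$ with $\ell_k(B(\mu^{(k)}))>1-1/k$, and take $n_k$ so large that $\bar\mu_k-\mu^{(k)}\to0$. Then $\int\vfi\,d\mu\le-c_u$, so $\eta\neq0$. Pick $\gamma\in\supp\eta$ as in Lemma~\ref{l.hopf}, with an open neighborhood $\mathcal N$ on which $m_{\gamma'}(B(\mu_\gamma))\ge b>0$. Whenever $\mu^{(k)}\ne\mu_\gamma$, Lemma~\ref{l.fubini} gives
\[
b\,\eta_k(\mathcal N)\le C\bar\mu_k(B(\mu_\gamma))\le C/k .
\]
But $\liminf\eta_k(\mathcal N)\ge\eta(\mathcal N)>0$. Hence every sequence of SRB measures has a subsequence that is constant and ergodic. \qed

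\section{A stochastically unstable example}\label{s.ex}

We prove Theorem~\ref{t.A} with a solenoid over a map of $\TT^3$ that has a neutral fixed point. In dimension three such a map can be smooth and still preserve an absolutely continuous probability.

\subsection{The base map}

Let $\kappa:[0,\infty)\to[1,3]$ be smooth and nondecreasing, with $\kappa(r)=(1-r^2)^{-1/2}$ near $0$ and $\kappa(r)=3$ for $r\ge1/10$. Then $G(x)=\kappa(|x|)x$ is a diffeomorphism of $\RR^3$. Its restriction to $Q=[-\frac12,\frac12]^3$ induces a smooth local diffeomorphism $g$ of $\TT^3$. The singular values of $DG$ are $\kappa$, $\kappa$ and $\kappa+r\kappa'$, where $r=|x|$. Therefore
\[
\psi(x):=\log\|Dg(x)^{-1}\|=-\log\kappa(|x|)\qquad(x\in Q)
\]
vanishes at $0$ and is negative elsewhere.

\begin{Lemma}\label{l.acip}
The map $g$ has an ergodic invariant probability $\nu_*$ equivalent to Lebesgue measure.
\end{Lemma}

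\begin{proof}
The inverse branches of $g$ on $Q$ are $h=G^{-1}:Q\to Q/3$ and the maps $a_k(y)=(y+k)/3$, with $k\in\{-1,0,1\}^3\setminus\{0\}$. The map $h$ is $1$-Lipschitz, and $h^n\to0$ uniformly on $Q$. Hence the cells $h^na_k(Q)$, $n\ge0$, partition $Q$ modulo zero. Let $J=n+1$ on such a cell. The induced map $g^J$ has the inverse branches $h^na_k$, which are $\frac13$-Lipschitz on $Q$.

For $y$ in a small ball about $0$ and all $n$,
\[
h^n(y)=\frac{y}{\sqrt{1+n|y|^2}},\qquad\det Dh^n(y)=(1+n|y|^2)^{-5/2},
\]
so the gradient of $\log\det Dh^n$ has norm at most $5/|y|$. A fixed iterate of $h$ carries all the $a_k(Q)$ into a compact subset of this ball that omits $0$. Thus the functions $\log\det D(h^na_k)$ are uniformly Lipschitz on $Q$, and $\Leb\{J=n\}=O(n^{-5/2})$.

A uniformly expanding map with countably many full branches and this distortion bound has an ergodic invariant probability $\hat\nu$ with density bounded above and below; see \cite[Theorem 1]{Y99}. Since $\sum n\cdot n^{-5/2}<\infty$, the $g$-invariant measure $\sum_{j\ge0}g^j_*(\hat\nu|\{J>j\})$ is finite. It is equivalent to Lebesgue measure. It is ergodic because $g$-invariant sets are $g^J$-invariant.
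\end{proof}

We put $c_*=-\int\psi\,d\nu_*>0$.

\subsection{The diffeomorphism}

Let $V=\TT^3\times\{z\in\mathbb C^3:|z|\le1\}$, with projection $\pi$ to $\TT^3$, and let $e(x)=\frac14(e^{2\pi ix_1},e^{2\pi ix_2},e^{2\pi ix_3})$. Distinct $g$-preimages of a point are uniformly far apart. So for small $\alpha>0$ the map
\[
F(x,z)=(g(x),e(x)+\alpha z)
\]
embeds $V$ into $\{|z|<1/2\}$.

Regard $V$ as a tubular neighborhood of the standard torus $\TT^3\subset\RR^6\subset\RR^9\subset S^9$, whose normal bundle is trivial. Any two embeddings of $\TT^3$ in $S^9$ are isotopic, since $9\ge2\cdot3+2$ \cite{Wh}. By isotopy extension, $F|\TT^3\times\{0\}$ extends to a diffeomorphism of $S^9$. Closed tubular neighborhoods are unique up to ambient isotopy and orthogonal bundle maps; see \cite[Chapters 4 and 8]{Hi} for both facts. We thus obtain a $C^\infty$ diffeomorphism $f$ of $S^9$ and a smooth map $A:\TT^3\to O(6)$ with
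\[
f(x,z)=(g(x),\,e(x)+\alpha A(x)z)\qquad\text{on }V.
\]
Take $U=\{|z|<3/4\}$, and let $E^{cs}$ be tangent to the fibers of $\pi$.

To construct $E^{cu}$, represent a plane field transverse to the fibers by a continuous map $L:V\to\operatorname{Hom}(\RR^3,\RR^6)$. Its image under $Df$ is the field on $f(V)$ given by
\[
\Gamma L(f(x,z))=\big(\partial_x(e+\alpha Az)+\alpha A(x)L(x,z)\big)Dg(x)^{-1}.
\]
Choose a continuous $\chi:V\to[0,1]$ equal to $1$ on $f(\ov U)$ and to $0$ off $f(\inter V)$. Since $\|Dg^{-1}\|\le1$, the operator $L\mapsto\chi\,\Gamma L$ is an $\alpha$-contraction. The graph of its fixed point is a continuous invariant bundle $E^{cu}$ over $U$, of bounded slope.

Give $S^9$ a smooth metric equal to $|dx|^2+\rho^2|dz|^2$ on $V$. As $\rho\to0$, the map $D\pi|E^{cu}$ becomes uniformly close to an isometry. Hence
\begin{equation}\label{e.tau}
|\vfi\circ f-\psi\circ\pi|\le\tau\quad\text{on }U,\qquad\text{where }\tau=\tau(\rho)\to0 .
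\end{equation}
Fix $\rho$ with $\tau<c_*/4$ and $\alpha e^\tau<1$. Then (a) holds, (b) follows from Lemma~\ref{l.acip}, and (c) holds because $\|Df|E^{cs}\|=\alpha$.

By Theorem~\ref{t.B} there is an SRB measure $\mu_*$. The fibers are contracted, so $B(\mu_*)\cap U$ is a union of fibers, lying over a $g$-invariant set of positive measure. By Lemma~\ref{l.acip} this set has full measure. So $\pi_*\mu_*=\nu_*$, and $\mu_*$ is the only SRB measure of $f$ that gives positive mass to $U$. Let $p$ be the fixed point of $f$ in the fiber over $0$.

\subsection{The noise}

Choose smooth vector fields $X_0,\dots,X_d$ spanning every tangent space of $S^9$, as follows. On $V$, let $X_0=(-\zeta(x)x,0)$, where $\zeta$ is a bump function supported in $\inter Q$ and equal to $1$ near $0$. Let $X_1,\dots,X_9$ be the coordinate fields on $V$, the first three being those of $\TT^3$. Let the remaining fields vanish on $\ov U$. Writing $X_i^t$ for the flows, put
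\[
f_t=X_d^{t_d}\circ\dots\circ X_0^{t_0}\circ f,\qquad t\in T=[-\ep_0,\ep_0]^{d+1},\qquad t^*=0 .
\]
For small $\ep_0$, the map $t\mapsto f_t(y)$ is a submersion for every $y\in S^9$. Hence any probabilities $\theta_\ep$ with positive densities on the cubes $[-\ep,\ep]^{d+1}$ define a random perturbation. Both non-degeneracy conditions hold with $n_0=1$, as one sees by varying only the last parameter $t_n$ of the sequence.

Write $w=t_0$ and $v=(t_1,t_2,t_3)$. On $U$, the map $f_t$ projects to $x\mapsto g_w(x)+v$. Here $g_0=g$, and $g_w(x)=e^{-w}\kappa(|x|)x$ on a fixed ball $|x|\le r_1$. For small $\ep_0$, each $g_w$ is expanding outside this ball. Put
\[
O_w=\{|x|\le r_1:\kappa(|x|)<e^w\}.
\]
The points of $O_w$ tend to $0$ under $g_w$, and $\|Dg_w^{-1}\|\le1$ outside $O_w$.

Fix $\ep<\min\{\ep_0,c_*/2\}$. Let $\mathcal P$ be the set of probabilities $\vartheta$ on $[-\ep,\ep]^4$ that dominate a product $\varsigma\times\Leb|[-b,b]^3$, for some $b>0$ and some nonzero measure $\varsigma$. This set is convex.

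\begin{Lemma}\label{l.unique}
For $\vartheta\in\mathcal P$, the maps $g_w+v$ chosen with law $\vartheta$ have a unique stationary measure $\nu_\vartheta$. It depends continuously on $\vartheta\in\mathcal P$ in the weak$^*$ topology.
\end{Lemma}

\begin{proof}
Let $Z$ be the support of a stationary measure, and take $w\in\supp\varsigma$. Then $g_w(Z)+[-b,b]^3\subset Z$. We claim that $0\in Z$. This is clear if $Z$ meets $O_w$. Otherwise $\|Dg_w^{-1}\|\le1$ on $Z$. In that case, if the lift of $Z$ to $\RR^3$ contains a ball of radius $r\ge0$, so does its image under the lift of $g_w$. The lift of $Z$ then contains a ball of radius $r+b$. Iterating, $Z=\TT^3$, and the claim follows.

All the maps $g_w$ fix $0$. So from any point near $0$ the transition probability dominates a fixed positive multiple of $\Leb|[-b/2,b/2]^3$. By the claim, every stationary measure dominates a positive multiple of this measure. Distinct ergodic stationary measures are mutually singular, so there is only one. Continuity follows from uniqueness, since stationarity passes to weak$^*$ limits.
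\end{proof}

\begin{Lemma}\label{l.tune}
There is $\vartheta_\ep$ with a smooth positive density on $[-\ep,\ep]^4$ such that $\int\psi\,d\nu_{\vartheta_\ep}=-c_*/2$.
\end{Lemma}

\begin{proof}
Write $I(\vartheta)=\int\psi\,d\nu_\vartheta$. We first find elements of $\mathcal P$ on both sides of the value $-c_*/2$.

Take $0<r\le r_1$ with $\kappa(r)<e^\ep$. The map $g_\ep$ sends the closed ball of radius $r$ into its interior. Let $\vartheta'$ be the law for which $w=\ep$ and $v$ is uniform in a very small cube about $0$. Then the ball is preserved, so it carries $\nu_{\vartheta'}$. Hence $I(\vartheta')>-\ep>-c_*/2$.

Next let $\vartheta^q=(1-q)\delta_0+q\,\upsilon$, where $\upsilon$ is uniform on $[-\ep,\ep]^4$ and $0<q<1$. Its stationary measure satisfies $\nu=(1-q)g_*\nu+q\,\nu'$, for a probability $\nu'\le(2\ep)^{-3}\Leb$. Thus $\nu=\sum_{n\ge0}q(1-q)^ng^n_*\nu'$, and
\[
|I(\vartheta^q)+c_*|\le(2\ep)^{-3}\int\Big|c_*+\sum_{n\ge0}q(1-q)^n\,\psi\circ g^n\Big|\,d\Leb .
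\]
By Lemma~\ref{l.acip}, the Ces\`aro means of $\psi\circ g^n$ tend to $-c_*$ almost everywhere. Hence so do the Abel means, and the right side tends to zero with $q$. So $I(\vartheta^q)<-c_*/2$ for small $q$.

Laws with smooth positive densities belong to $\mathcal P$ and are dense in it. By Lemma~\ref{l.unique}, two of them have values of $I$ on opposite sides of $-c_*/2$. The intermediate value theorem on the segment joining them gives $\vartheta_\ep$.
\end{proof}

\subsection{Behavior of random orbits}

Let $\theta_\ep$ be the product of $\vartheta_\ep$ with the uniform law on $[-\ep,\ep]^{d-3}$. Each random physical measure in $U$ is stationary, so it projects to $\nu_{\vartheta_\ep}$. Every zero-noise limit $\mu$ therefore satisfies
\begin{equation}\label{e.half}
\int\psi\circ\pi\,d\mu=-c_*/2 .
\end{equation}
The same integral for $\mu_*$ is $-c_*$, so $f$ is not stochastically stable. On the other hand, invariance and \eqref{e.tau} give
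\[
\int\vfi\,d\mu\le-c_*/2+\tau<-c_*/4 .
\]
By Lemma~\ref{l.stat}, $f$ is non-uniformly expanding for random orbits with constant $c_*/4$.

It remains to identify $\mu$. Write $\mu=\mu(B)\mu_*+\mu'$, where $\mu'=\mu|(M\setminus B)$. Theorem~\ref{t.B} applies for every small $\rho$, and $\mu'$ does not depend on the metric. Letting $\rho\to0$ in \eqref{e.main} and \eqref{e.tau} gives $\int\psi\circ\pi\,d\mu'\ge0$. So $\mu'$ is carried by the fiber over $0$, and being invariant it is a multiple of $\delta_p$. Now \eqref{e.half} gives $\mu(B)=1/2$. This completes the proof of Theorem~\ref{t.A}. \qed

\begin{Remark}\label{r.sharp}
The restriction of $Df$ to $E^{cu}_p$ is the identity, so $\vfi(p)=0$ and $\int\vfi\,d\mu=-c_+/2$. Thus \eqref{e.nue} holds for every $c<c_+/2$, while $\mu(B)=1/2$. The bound in Theorem~\ref{t.C}(3) cannot be improved.
\end{Remark}

\begin{Remark}
The example points to a specific step in \cite[\S6.3]{AAV}. There, the set of points that have visited a certain union of unstable disks during the last $n$ iterates is identified with the complement of a subset of that union. The complement, however, also contains all the points that never visit those disks. In our example $p$ is such a point, and it carries half of the zero-noise limit.
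\end{Remark}

\end{document}
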